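\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\sC}{\sigma_{\C}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\lk}{lk}
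\DeclareMathOperator{\fq}{fq}
\DeclareMathOperator{\im}{im}

\title{Concordance of surfaces in 4-manifolds with an algebraic dual sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_0$ and $F_1$ be homotopic oriented surfaces in an oriented 4-manifold $X$, and suppose that $F_0$ has an algebraic dual sphere. When the surfaces are $\pi_1$-trivial, we define one additive invariant that vanishes exactly when they are concordant. There is no restriction on the genus or on $X$. For spheres the invariant combines those of Freedman--Quinn and Stong, through a group extension that need not split. We determine its range in the topological category when $\pi_1X$ is good, and in the smooth category after stabilizing $X$. We also give necessary and sufficient conditions for concordance of surfaces that are not $\pi_1$-trivial.
\end{abstract}

\maketitle

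\section{Introduction}

In the presence of a dual sphere, there are few obstructions to concordance of surfaces in a 4-manifold $X$. Building on Freedman--Quinn \cite{FQ} and Stong \cite{Stong}, Klug and Miller \cite[Theorems 1.5 and 1.6]{KM} proved the following for two homotopic 2-spheres, one of which has an immersed dual. If the spheres are not $s$-characteristic, then the Freedman--Quinn invariant $\fq$ decides whether they are concordant. If they are $s$-characteristic, then $\fq$ and the Stong invariant decide this together, provided that the self-intersection map $\mu$ vanishes on $\pi_3X$. They ask whether either invariant can be defined in positive genus \cite[Section 3.3]{KM}.

In this paper we remove the hypothesis on $X$, allow any genus, and require the dual sphere only algebraically. We then find which values the invariants take, so that the obstruction theory becomes a classification.

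Throughout, $X$ is a connected oriented 4-manifold, not necessarily compact. If it has boundary we replace it by its interior. Surfaces are closed and oriented, and we work smoothly unless we say otherwise. We write $\pi=\pi_1X$ and $T=\{t\in\pi: t^2=1\neq t\}$. A \emph{singular concordance} from $F_0$ to $F_1$ is a map $H\colon\Sigma\times I\to X\times I$ that restricts to orientation-preserving diffeomorphisms $\Sigma\times i\to F_i\times i$ for $i=0,1$. The surfaces are \emph{homotopic} if such a map exists, and \emph{concordant} if it can be chosen to be a proper embedding.

\begin{definition}
Let $F\subset X$ be a connected surface, let $\Gamma\le\pi$ be the image of $\pi_1F$, and lift $F$ to the cover $\hX$ with group $\Gamma$.
\begin{enumerate}
\item $F$ is \emph{$\pi_1$-trivial} if $\Gamma=1$.
\item $F$ is \emph{$s$-characteristic} if $F\cdot R\equiv R\cdot R\pmod 2$ for every map $R\colon S^2\to X$.
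\item An \emph{algebraic dual} for $F$ is a map $S^2\to X$ such that one of its lifts to $\hX$ has intersection number $1$ with the lift of $F$, and all its other lifts have intersection number $0$.
\end{enumerate}
\end{definition}

An immersed sphere meeting $F$ transversely in one point is an algebraic dual. Unlike that condition, (3) depends only on the homotopy class of $F$.

\subsection*{The obstruction group}
Suppose that $F$ is $\pi_1$-trivial. If $F$ is not $s$-characteristic, put $\A=\F_2T$. If it is, choose for each $t\in T$ a map $R_t\colon\R P^2\to X$ taking the generator of $\pi_1$ to $t$, and put
\[w(t)=\langle w_2(X),R_t\rangle+F\cdot R_t\in\Z/2.\]
This does not depend on $R_t$, since two choices differ by a spherical class. In this case let $\A$ be the abelian group obtained from $H_1(X;\Z/2)$ by adjoining a generator $u_t$ for each $t\in T$, with the relations
\begin{equation}\label{eq:A}
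2u_t=(1+w(t))\,[t].
\end{equation}
It is an extension of $\F_2T$ by $H_1(X;\Z/2)$. Define $\omega\colon\A\to\Z/2$ to vanish on $H_1(X;\Z/2)$ and to send $u_t$ to $w(t)$. When $F$ is not $s$-characteristic, put $\omega=0$.

In Section~\ref{sec:inv} we construct a homomorphism $\phi\colon H_3(\tX;\Z)\to\A$ with $\omega\phi=0$. For a homotopic pair with an algebraic dual, we then define
\[\kappa(F_0,F_1)\in\Q:=\A/\im\phi .\]
It can be read off from the double curves of any generic singular concordance, and it satisfies $\kappa(F_0,F_2)=\kappa(F_0,F_1)+\kappa(F_1,F_2)$.

\subsection*{Main Theorems}

\begin{theorem}[Complete invariant]\label{thm:main}
Let $F_0$ and $F_1$ be homotopic, connected, $\pi_1$-trivial surfaces in $X$, and suppose that $F_0$ has an algebraic dual. Then $F_0$ and $F_1$ are concordant if and only if $\kappa(F_0,F_1)=0$. This holds in both the smooth and the topological locally flat category.
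\end{theorem}

If the surfaces are not $s$-characteristic, then $\Q=\F_2T/\mu(\pi_3X)$. If they are, there is an exact sequence
\begin{equation}\label{eq:Q}
0\to \frac{H_1(X;\Z/2)}{H_1(X;\Z/2)\cap\im\phi}\to\Q\to\frac{\F_2T}{\mu(\pi_3X)}\to0 .
\end{equation}
For spheres, the image of $\kappa$ in $\F_2T/\mu(\pi_3X)$ is $\fq$, and when that vanishes $\kappa$ is given by Stong's formula (Section~\ref{sec:compare}). Thus both invariants extend to $\pi_1$-trivial surfaces of every genus.

\begin{theorem}[Classification]\label{thm:real}
Let $F_0\subset X$ be a connected $\pi_1$-trivial surface of genus $g$ with an algebraic dual. Put $\Q_g=\Q$ if $g>0$, and $\Q_0=\ker(\omega\colon\Q\to\Z/2)$. In either category, $F\mapsto\kappa(F_0,F)$ is an injection from the set of concordance classes of surfaces homotopic to $F_0$ into $\Q_g$. Moreover:
\begin{enumerate}
\item In the topological category, it is a bijection if $\pi$ is good in the sense of \cite{FQ}.
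\item In the smooth category, and for any $\pi$, each finite subset of $\Q_g$ lies in the image once $X$ is replaced by $X\#k(S^2\times S^2)$ for some $k$. This replacement does not change $\Q_g$.
\end{enumerate}
\end{theorem}

In particular the upper bounds of \cite[Corollary 1.10]{KM} can be replaced by exact counts. Here is the simplest case.

\begin{corollary}\label{cor:count}
Let $F_0$ be as in Theorem~\ref{thm:real}, with $X$ closed and $\pi$ finite. If $F_0$ is not $s$-characteristic, then its homotopy class contains exactly $2^{|T|}$ topological concordance classes. If it is $s$-characteristic, the number is $2^{|T|}\,|H_1(X;\Z/2)|$, unless $g=0$ and $w(t)=1$ for some $t\in T$, in which case it is half of this.
\end{corollary}

Our methods also apply when $\Gamma\neq1$. A singular concordance $H$ lifts to $\hX\times I$, where it has a relative homology class $[H]$. Let $X_2$ be the covering space of $X$ whose fibre over $x$ consists of the unordered pairs of distinct points of $\hX$ over $x$. Its components correspond to the nontrivial double cosets $\Gamma\gamma\Gamma$ up to inversion, and their fundamental groups are the stabilizers in $\pi$ of the pairs $\{\Gamma,\gamma\Gamma\}$.

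\begin{theorem}[Arbitrary fundamental group image]\label{thm:general}
Let $H$ be a singular concordance between connected smooth surfaces $F_0$ and $F_1$, and suppose that $F_0$ has an algebraic dual.
\begin{enumerate}
\item If $F_0$ is not $s$-characteristic, then $[H]$ is represented by a concordance if and only if the class $\kappa(H)\in H_1(X_2;\Z)$ of its double curves vanishes. The values of $\kappa$ on singular concordances from $F_0$ to itself form a subgroup, and $F_0$ is concordant to $F_1$ if and only if $\kappa(H)$ lies in this subgroup.
\item If $F_0$ is $s$-characteristic, then $[H]$ is represented by a concordance if and only if $\kappa(H)=0$ in the group of Definition~\ref{def:A} and the subset $\beta(H)$ of the third twisted spin bordism group of $\Gamma$, defined in Section~\ref{sec:surgery}, contains $0$.
\end{enumerate}
\end{theorem}

Part (2) is only a criterion, in that we do not compute $\beta(H)$ in general. We also do not know whether the stabilization in Theorem~\ref{thm:real}(2) is needed.

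Finally, \cite[Theorem 1.9]{KM} shows that spheres in $S^1\times B^3$ with nonzero Stong invariant would give a link of 2-spheres in $S^4$ that is not slice. We show in Proposition~\ref{prop:SL} that there are no such spheres.

\subsection*{Historical overview}
Sunukjian \cite{Sun} proved that homologous connected surfaces of equal genus in a simply connected 4-manifold are concordant, and Hellsten \cite{Hel} has extended this to nonorientable surfaces and to surfaces with boundary. For general $\pi$, the obstructions for spheres go back to \cite[Chapter 10]{FQ} and \cite{Stong}. Schneiderman and Teichner \cite{ST} developed $\fq$ and showed that $\mu$ factors through $H_3(\tX)$. For $s$-characteristic spheres with an immersed dual, \cite[Theorem 1.8]{KM} characterizes concordance by the existence of a singular concordance on which two quantities vanish simultaneously. In that case our contribution is the single invariant, the group in which it lies, and its range.

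For $\pi_1$-trivial surfaces of positive genus with a framed dual, a sufficient condition for concordance is given in \cite{KM1}. As explained in \cite[Section 3.3]{KM}, the proof there that $\fq$ is well defined in positive genus contains an error. For $\pi_1$-injective surfaces, Niu \cite{Niu} obstructs concordance by mod 2 counts attached to self-inverse double cosets. Before indeterminacy, these counts are mod 2 coordinates of the class in Theorem~\ref{thm:general}(1). Without a dual there are obstructions of a different kind, such as the Milnor invariants used by Miller and Stees \cite{MS}.

Several of our tools are borrowed. Treating double curves as a normal bordism class is due to Dax \cite{Dax} and Hatcher--Quinn \cite{HQ}. The spin structure on a characteristic submanifold is that of Freedman--Kirby \cite{FK}. Ambient surgery guided by spin bordism is Sunukjian's method, and ambient Dehn surgery using a dual sphere appears in \cite{FQ,Stong,KM1,KM}. Projective planes play a role like that of our $w(t)$ in Stong's work on the existence of embeddings \cite{Stong2}. The main difference from \cite{Stong,KM} is that we let the topology of the 3-manifold change freely until the last step. Invariance then comes from counting triple points in dimension six, and all the double curves can be removed at once.

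\subsection*{Outline}
Section~\ref{sec:moves} introduces the cobordisms we use and some ways of modifying them. Section~\ref{sec:inv} defines $\kappa$ and compares it with the known invariants. Section~\ref{sec:remove} proves the smooth case of Theorem~\ref{thm:main}, and Theorem~\ref{thm:general}. Section~\ref{sec:real} treats the topological category and proves Theorem~\ref{thm:real}. Section~\ref{sec:discussion} contains examples and the result on $S^1\times B^3$.

\section{Cobordisms and moves for modifying them}\label{sec:moves}

\subsection{Preliminaries}
Fix a subgroup $\Gamma\le\pi$ and the corresponding cover $p\colon\hX\to X$. Put $W=X\times I$, $\hW=\hX\times I$ and $W_2=X_2\times I$. We also write $p$ for the products of $p$ with intervals. The space $X_2$ has a tautological double cover, given by ordering the pair. Let $\sigma$ be the associated real line bundle and $\sC$ its complexification.

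A \emph{$\Gamma$-surface} is a possibly disconnected surface $F\subset\hX$ on which $p$ is injective. We often identify it with its image in $X$. Being $s$-characteristic and having an algebraic dual are properties of the class $\xi=[F]\in H_2(\hX)$, which will be the same for all $\Gamma$-surfaces under discussion.

A \emph{$\Gamma$-cobordism} from $F_0$ to $F_1$ is a compact oriented 3-dimensional submanifold $Y\subset\hW$ with $\partial Y=F_1\times1-F_0\times0$, which is a product near its boundary and for which $p|_Y$ is self-transverse. It is \emph{nonsingular} if $p|_Y$ is injective. Its fundamental class lies in
\[\HH(F_0,F_1)=\{y\in H_3(\hW,F_0\times0\sqcup F_1\times1):\partial y=[F_1]-[F_0]\},\]
a set on which $H_3(\hX)$ acts freely and transitively.

\begin{lemma}\label{lem:thom}
Every $y\in\HH(F_0,F_1)$ is represented by a $\Gamma$-cobordism. Any two representatives cobound, rel boundary, a compact oriented submanifold $Z\subset\hW\times I$ with $p|_Z$ self-transverse. If $y$ comes from an open subset $U\subset\hW$ on which $p$ is injective, then it has a nonsingular representative.
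\end{lemma}

\begin{proof}
In an oriented manifold, cobordism classes of compact oriented codimension two submanifolds with prescribed boundary correspond to homotopy classes, rel boundary, of compactly supported maps to $MSO(2)=K(\Z,2)$. By Poincar\'e duality they are classified by their relative fundamental classes, and every class with the correct boundary occurs. Apply this to $\hW$, or to $U$. A small perturbation away from the boundary makes the projection self-transverse and keeps the submanifold embedded in the cover.
\end{proof}

The map $p|_Y$ has no triple points, and its double points form a closed 1-manifold $C\subset W$. The preimage $L\subset Y$ of $C$ is the \emph{singular link}. A component of $C$ has \emph{type I} if its preimage has two components, and \emph{type II} otherwise. The two preimages of a double point lift $C$ to $W_2$. We regard the normal bundle $\nu$ of $Y$ as a complex line bundle. The normal bundle of $C$ is then $N=\nu_1\oplus\nu_2$, with one summand from each sheet. The summands are unordered, but $N$ is a complex bundle, and so $C$ is oriented.

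\subsection{Two vector bundles}
Choose a complex line bundle $\hat\ell$ over $\hW$ with a section $\hat s$ whose transverse oriented zero set is $Y$. Use $\hat s$ to trivialize $\hat\ell$ outside a compact neighborhood of $Y$. Then the products
\[\ell_x=\bigotimes_{\hat x\in p^{-1}(x)}\hat\ell_{\hat x},\qquad s(x)=\bigotimes_{\hat x\in p^{-1}(x)}\hat s(\hat x)\]
define a line bundle $\ell$ over $W$ and a section that vanishes exactly on $p(Y)$. On $Y\setminus L$, the derivative $ds$ identifies $\nu$ with $\ell$. Along $C$ we have $\ell=\nu_1\otimes\nu_2$, and $s$ is the product of the two normal coordinates. The same construction applies to $\Gamma$-surfaces and to the manifolds $Z$ of Lemma~\ref{lem:thom}, compatibly with restriction to the boundary. Put
\[E=TX\oplus\bar\ell\quad\text{over }W,\qquad V=E\oplus\sC\quad\text{over }W_2 .\]
We regard these as stable oriented real bundles. We write $\Fr$ for the bundle of stable oriented frames, and $\zeta$ for the class of the nontrivial loop in a fibre of $\Fr$. On a sphere $R$, both $w_2(E)$ and $w_2(V)$ take the value $R\cdot R+F_0\cdot R$. Hence $\zeta$ is nontrivial in the fundamental group of $\Fr E$, or of any component of $\Fr V$, exactly when $F_0$ is $s$-characteristic.

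The \emph{bounding frame} of an oriented circle is the stable tangential framing that extends over a disk. It differs by $\zeta$ from the framing given by the tangent vector. For every compact oriented surface $D$, the bounding frames on $\partial D$ extend to a stable framing of $TD$, because closed oriented surfaces have $w_2=0$.

\subsection{Geometric duals and clean surfaces}
A \emph{geometric dual} for $Y$ is a sphere in $W$ that meets $p(Y)$ transversely in a single point, not on $C$. A geometric dual for a $\Gamma$-surface is defined in the same way. These spheres may be immersed.

\begin{lemma}\label{lem:dual}
Suppose $\xi$ has an algebraic dual. By ambient 1-handle surgeries that create no new double points, any $\Gamma$-cobordism or $\Gamma$-surface can be made connected with a geometric dual.
\end{lemma}

\begin{proof}
We treat a cobordism $Y$; the other case is the same. First join the components by oriented tubes along generic arcs in $\hW$. Next, immerse the algebraic dual $G$ in $W$, transverse to $p(Y)$ and disjoint from $C$. Sort the intersection points according to the lift of $G$ that meets $Y$ there. The signed count is $1$ for one lift and $0$ for the others. Given two points of opposite sign belonging to the same lift, join them by an arc in $G$ that avoids all other intersection and self-intersection points. Tube $Y$ along this arc using the normal sphere bundle of $G$. The tube lifts to $\hW$ and removes the two points. Repeat until one point remains.
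\end{proof}

Let $K$ be either $C$ or a link in the interior of a nonsingular $Y$. A unit section $n$ of $\nu$ over the preimage of $K$ in $Y$ gives a direction in which to push $K$ off $p(Y)$. This direction is $n_1+n_2$ in the first case and $n$ in the second.

\begin{lemma}\label{lem:clean}
Suppose $Y$ is connected with a geometric dual. Let $D\to W$ be a map of a compact oriented surface with no closed components that takes $\partial D$ diffeomorphically to $K$. By homotopy rel boundary and connected sum with spheres, we can make $D$ embedded, with interior disjoint from $p(Y)$, and leaving $K$ in the direction given by some section $n$. The class $w_2(E)$ vanishes on the sum of the spheres added to each component.

The same holds for curves on a connected $\Gamma$-surface with a geometric dual, except that $D\to X$ is only immersed.
\end{lemma}

\begin{proof}
Choose any $n$. Arrange that $D$ leaves $K$ in that direction and that its interior is transverse to $p(Y)$ and misses $C$. Adding a full twist to $n$ over a short arc changes the pushoff of $K$ by a meridian of $Y$. After the corresponding homotopy of $D$ near $K$, there is one more interior intersection point. So we may assume that each component of $D$ has an even number of such points. Since $Y\setminus L$ is connected, we can remove each point by tubing $D$ to a copy of the dual, along a path in $Y\setminus L$. Each component receives an even number of copies, so $w_2(E)$ vanishes on their sum. General position completes the proof.
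\end{proof}

Thus a frame of $E$ on $K$ that extends over the original $D$ also extends over the new one. If $D$ is lifted to $W_2$, the same is true for $V$.

\subsection{A model for double curves}\label{sec:model}
Let $\Lambda=\{z_1z_2=0\}\cap B^4\subset\C^2$. The involution that exchanges the coordinates preserves $\Lambda$ and fixes $v=(1,1)/\sqrt2$. On
\[v^\perp=\R\,iv\oplus\C\,(1,-1)\]
it acts by $+1$ on the first summand and $-1$ on the second. Up to corners, there is an equivariant identification $B^4=B^3\times I$, with $B^3\subset\R\oplus\C$, which has two properties. The radius from $v$ to the origin is $0\times[0,\frac12]$, and $\partial\Lambda$ is a Hopf link $h$ in the interior of $B^3\times1$. To obtain it, take $B^3\times0$ and $B^3\times1$ to be a small cap about $v$ and the complement of a slightly larger cap. The involution exchanges the components of $h$ and preserves their coorientations.

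For a space $M$ mapping to $W_2$, write $M\ttimes B^3$, $M\ttimes h$ and so on for the bundles associated to the tautological double cover. Thus $M\ttimes B^3$ is the disk bundle of $\R\oplus\sC$. In each fibre, the two components of $h$ and the two disks of $\Lambda$ are indexed by the two points of $\hW$ that the map to $W_2$ specifies. A unit section $n$ of $\nu|_L$ identifies a neighborhood of $C$ in $(W,p(Y))$ with $C\ttimes(B^4,\Lambda)$, in such a way that $v$ points along $n_1+n_2$.

\section{The invariant $\kappa$}\label{sec:inv}

\subsection{Definition and invariance}
For distinct points $x_1,x_2\in\hX$ over the same point of $X$, let $\zeta_{x_1x_2}\in H_1(\Fr V)$ be the class $\zeta$ in the fibre over $\{x_1,x_2\}\in X_2$.

\begin{definition}\label{def:A}
For a $\Gamma$-surface $F$, let $\A(F)$ be the quotient of $H_1(\Fr V;\Z)$ by all the \emph{triangles}
\[\zeta_{x_1x_2}+\zeta_{x_2x_3}+\zeta_{x_3x_1},\]
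where $x_1,x_2,x_3$ are distinct points over one point of $X$.
\end{definition}

For a $\Gamma$-cobordism $Y$ from $F_0$ to $F_1$, the inclusions of the two ends of $W$ identify the analogous group for $Y$ with $\A(F_0)$ and with $\A(F_1)$.

Along $C$ we have
\[V|_C=TC\oplus\Theta,\qquad \Theta=N\oplus\bar\ell\oplus\sC .\]
Exchanging the two summands of $N$ has determinant $-1$, so $\det N=\nu_1\otimes\nu_2\otimes\sC=\ell\otimes\sC$. Therefore $\det\Theta$ is canonically trivial. Since $SU(4)$ is simply connected, $\Theta$ has a unitary frame of determinant one that is unique up to homotopy. Its sum with the bounding frame of $C$ is the \emph{canonical frame} of $V|_C$.

\begin{definition}
Let $\kappa'(Y)\in H_1(\Fr V)$ be the class of $C$ with its canonical frame, and let $\kappa(Y)$ be its image in $\A(F_0)$.
\end{definition}

\begin{proposition}\label{prop:inv}
If $Y$ and $Y'$ cobound $Z$ as in Lemma~\ref{lem:thom}, then $\kappa'(Y')-\kappa'(Y)$ is the sum of the triangles determined by the triple points of $p|_Z$. Hence $\kappa(Y)$ depends only on the class $y\in\HH(F_0,F_1)$ of $Y$.
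\end{proposition}

\begin{proof}
The unordered pairs of distinct points of $Z$ with the same image form a compact oriented surface $D$, with boundary $C'-C$ and a map to $W_2\times I$. There are finitely many triple points and no quadruple points. A triple point with preimages $x_1,x_2,x_3$ gives three points of $D$, one for each pair.

Over $D$ we again have $V=TD\oplus\Theta$. Now $\ell=\nu_1\otimes\nu_2\otimes\ell'$, where $\ell'$ is the product of the factors coming from the remaining points of the fibre of $p$. So $\det\Theta=\overline{\ell'}$. The remaining factors of $s$ give a section of $\ell'$ that vanishes, transversely, exactly at the points of $D$ lying over triple points.

Remove small disks about those points. On the rest of $D$ the bundle $\Theta$ has structure group $SU(4)$, so the determinant-one frames on the boundary extend. The bounding frames on the boundary also extend. We obtain a homology in $\Fr V$ between $\kappa'(Y')-\kappa'(Y)$ and the sum of the small boundary circles. Around such a circle, the determinant of the frame winds once relative to a frame on the removed disk. The circle therefore represents $\zeta_{x_ix_j}$.
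\end{proof}

We write $\kappa(y)$ for this common value, and $\kappa(H)=\kappa([H])$ for a singular concordance $H$. Clearly $\kappa$ vanishes on nonsingular cobordisms. It is additive under stacking, with the groups identified as above.

\subsection{Computing the group}

\begin{proposition}\label{prop:group}
If $F$ is not $s$-characteristic, then $\A(F)=H_1(X_2;\Z)$. If $\Gamma=1$, then $\A(F)$ is the group $\A$ of the introduction.
\end{proposition}

\begin{proof}
If $F$ is not $s$-characteristic then every $\zeta$ is trivial, which gives the first claim.

Let $\Gamma=1$. The components of $X_2$ correspond to the sets $\{\gamma,\gamma^{-1}\}$ with $\gamma\ne1$, and we call $\gamma$ the \emph{label}. The component is $\tX$ if $\gamma\notin T$, and $\tX/\langle t\rangle$ if $\gamma=t\in T$. So $H_1(X_2)=\F_2T$.

Suppose now that $F$ is $s$-characteristic. A component of the first kind contributes to $H_1(\Fr V)$ a group of order two, generated by $\zeta_\gamma=\zeta_{\gamma^{-1}}$. Over a component of the second kind, $\pi_1\Fr V$ has order four. It is generated by $\zeta_t$ and a lift $u_t$ of $t$, and the extension is classified by
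\[w_2(V)=w_2(X)+c_1(\bar\ell)+w_1(\sigma)^2 .\]
Evaluating on $R_t$ gives $2u_t=(w(t)+1)\zeta_t$. The triangles are the relations $\zeta_\gamma+\zeta_\delta=\zeta_{\gamma\delta}$ for $\gamma,\delta,\gamma\delta\neq1$. If we put $\zeta_1=0$, the same relation holds for all $\gamma$ and $\delta$. So the triangles turn the subgroup generated by the $\zeta_\gamma$ into $H_1(\pi;\Z/2)$, with $\zeta_\gamma=[\gamma]$. This gives \eqref{eq:A}.
\end{proof}

In both cases of Proposition~\ref{prop:group}, the identification $\A(F_0)\cong\A(F_1)$ is independent of the cobordism. This is clear in the first case. When $\Gamma=1$, two identifications of the line bundles differ by a map $X\to S^1$. That map is null-homotopic on $X_2$, whose components have finite fundamental groups.

Now let $\Gamma=1$, and define
\[\phi(P)=\kappa([F_0\times I]+P)\qquad\text{for }P\in H_3(\tX).\]
Stacking shows that $\kappa(y+P)=\phi(P)+\kappa(y)$ for all $y\in\HH(F_0,F_1)$. In particular $\phi$ is a homomorphism. Stacking in the other order shows that $F_0$ and $F_1$ give the same $\phi$.

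\begin{definition}
For $\Gamma=1$, let $\kappa(F_0,F_1)\in\Q=\A/\im\phi$ be the class of $\kappa(y)$ for any $y\in\HH(F_0,F_1)$.
\end{definition}

This is additive, and it vanishes exactly when $\kappa(y)=0$ for some $y$.

For surfaces in $X$ we must choose lifts. Let $F_0$ be connected with an algebraic dual, let $\Gamma$ be the image of $\pi_1F_0$, and fix a lift of $F_0$, with class $\xi$. Lifting a singular concordance gives a lift of $F_1$ in the class $\xi$. Any two lifts obtained in this way are $\pi_1$-surjective, so they differ by a deck transformation fixing $\xi$. That transformation fixes the unique lift of the dual that pairs nontrivially with $\xi$, and so it is trivial. Thus the lift of $F_1$ is canonical.

\subsection{The Arf, Freedman--Quinn and Stong invariants}\label{sec:compare}
In this subsection $\Gamma=1$. A double curve is nontrivial in $H_1(X_2)$ exactly when it has type II. So the image of $\kappa(Y)$ in $\F_2T$ is the sum of the labels of the type II curves.

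Suppose that the surfaces are $s$-characteristic. Then $E$ has a unique spin structure over $\tX\times I$. On $Y\setminus L$ we have $E=TY\oplus(\nu\oplus\bar\nu)$, and the second summand has structure group $SU(2)$. This gives spin structures on $Y\setminus L$ and on the $F_i$. A spin surface has a quadratic form $q$, which is zero on a simple closed curve exactly when the induced spin structure on the curve bounds. Let $\Arf$ denote its Arf invariant.

On a component $A$ of $L$ we have $E=TA\oplus(N\oplus\bar\ell)$, and the second summand has structure group $SU(3)$. Let $\epsilon(A)\in\Omega_1^{\mathrm{spin}}=\Z/2$ be the class of the resulting spin structure on $A$.

\begin{lemma}\label{lem:spin}\leavevmode
\begin{enumerate}
\item On the boundary of a tubular neighborhood of $A$ in $Y$, the form $q$ is $\epsilon(A)$ on every longitude and $1$ on the meridian. This torus has Arf invariant $\epsilon(A)$.
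\item A type I curve with label $\gamma$ and preimages $A,A'$ has $\epsilon(A)=\epsilon(A')$, and it contributes $\epsilon(A)[\gamma]$ to $\kappa(Y)$.
\item A type II curve with label $t$ and preimage $A$ has $\epsilon(A)=w(t)$.
\item $\Arf(F_0)+\Arf(F_1)=\omega(\kappa(Y))$. In particular $\omega\phi=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu_1$ be the normal bundle of the sheet containing $A$, so that $\nu_2$ is the normal bundle of $A$ in $Y$. A longitude is given by a unit section $n_2$ of $\nu_2$. Along it, $ds$ takes $n_1\in\nu_1$ to $n_1\otimes n_2$. The frame used to compute $q$ on the longitude is therefore $(n_1,n_2,\overline{n_1\otimes n_2})$, which has determinant one. So $q=\epsilon(A)$ on every longitude. Comparing two longitudes that differ by a meridian shows that $q=1$ on the meridian. The Arf invariant is the product of these two values.

(2) The bundle $\sigma$ is trivial over the curve. So the curve with its canonical frame represents both $\epsilon(A)\zeta_\gamma$ and $\epsilon(A')\zeta_\gamma$ in $\pi_1\Fr V$, where $\zeta_\gamma\ne0$.

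(3) Give the curve its determinant-one frame together with its tangent vector, in place of the bounding frame. It then represents $u_t$ or $u_t+\zeta_t$ in $\pi_1\Fr V$. Its double cover is $A$, also framed by the tangent vector, and this represents $(\epsilon(A)+1)\zeta_t$. Hence $(\epsilon(A)+1)\zeta_t=2u_t=(w(t)+1)\zeta_t$.

(4) The exterior of $L$ in $Y$ is a spin manifold, so $\Arf(F_0)+\Arf(F_1)=\sum_A\epsilon(A)$ by (1). Now apply (2) and (3).
\end{proof}

Let $H$ be a singular concordance that is a generic immersion. Its lift to $\tX\times I$ may still have double curves, namely those with trivial label. Replacing $z_1z_2=0$ by $z_1z_2=\delta$ near these curves gives a $\Gamma$-cobordism in the class $[H]$. This changes neither the other double curves nor the bundle $\ell$. So the image of $\kappa(H)$ in $\F_2T$ is the count $\mu(H)$ of type II curves used to define $\fq$ in \cite{ST,KM}.

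Next, by the Hurewicz theorem every $P\in H_3(\tX)$ is represented by a generically immersed 3-sphere in $W$. Its intersections with $F_0\times I$ all have type I. Hence $\im\phi$ maps onto $\mu(\pi_3X)\subset\F_2T$. This proves \eqref{eq:Q} and the description of $\Q$ preceding it, and it shows that $\kappa$ refines $\fq$.

Finally, suppose that $H$ has domain $S^2\times I$ and is $s$-characteristic. Let $L$ be its full singular link, including the circles with trivial label. The proof of Lemma~\ref{lem:spin}(1) applies to every component of $L$. So the spin structure on the complement of $L$ differs from that of $S^2\times I$ by the mod 2 linking number with $L$. Evaluating on the zero-framed longitude of $A$ gives
\begin{equation}\label{eq:lk}
\epsilon(A)=\lk(A,L-A)\pmod 2 .
\end{equation}
If $H$ has no type II curves with nontrivial label, then
\[\kappa(H)=\sum\lk(A,L-A)\,[\gamma_A],\]
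where the sum has one term for each type I pair and $\gamma_A$ is its label. This is Stong's $\Delta(H)$, as written in \cite[Definition 3.8]{KM}.

\section{Removing the singular link when there is a dual sphere}\label{sec:remove}

In this section $\Gamma$ is arbitrary, and $\xi$ has an algebraic dual.

\subsection{Eliminating the double curves}

\begin{proposition}\label{prop:remove}
A class $y\in\HH(F_0,F_1)$ has a nonsingular representative if and only if $\kappa(y)=0$.
\end{proposition}

\begin{proof}
Necessity follows from Proposition~\ref{prop:inv}. Suppose that $Y$ represents $y$ and that $\kappa(Y)=0$.

\emph{Step 1: making $\kappa'(Y)$ vanish.} Choose a small ball in $W\setminus p(Y)$ and three of its lifts to $\hW$. The coordinate hyperplanes of $\C^3$ meet $S^5$ in three 3-spheres. Remove from $S^5$ a point not on these spheres, place the result in the small ball, and add the spheres to $Y$, one in each chosen lift. The hyperplanes give a cobordism $Z$ with exactly one triple point. By Proposition~\ref{prop:inv}, this changes $\kappa'(Y)$ by the corresponding triangle. After finitely many such moves, $\kappa'(Y)=0$. Now use Lemma~\ref{lem:dual} to make $Y$ connected with a geometric dual. The traces of those surgeries have no triple points, so $\kappa'(Y)$ is still zero.

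\emph{Step 2: a surface bounded by $C$.} Since $\kappa'(Y)=0$, there is a compact oriented surface $D$ with boundary $C$ and a map $D\to W_2$ over which the canonical frame extends. Discard its closed components. By Lemma~\ref{lem:clean}, we may assume that $D$ is embedded in $W$, that its interior misses $p(Y)$, and that it leaves $C$ in the direction $v$ of a model neighborhood $C\ttimes B^4$.

Along $C$, the model identifies the normal bundle $\nu_D$ with $\R\oplus\sC$. We claim that this identification extends over $D$. The section $s/|s|$ trivializes $\ell|_D$, extending to the boundary as $n_1\otimes n_2$. So stably
\[V|_D=TD\oplus\nu_D\oplus\sC .\]
In these terms, the canonical frame is the sum of the bounding frame and the determinant-one frame of $\sC\oplus\sC$. The former extends over $TD$, and the latter extends over $(\sC\oplus\sC)|_D$. The only obstruction to extending the identification lies in $H^2(D,\partial D;\pi_1SO(3))$. It therefore equals the obstruction to extending the canonical frame over $V|_D$, which is zero.

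\emph{Step 3: surgery along $D$.} Take the union of $C\ttimes B^4=C\ttimes(B^3\times I)$ with a thin tubular neighborhood of the rest of $D$. By Step 2, this union is a bundle $D'\ttimes B^3$, where $D'$ is $D$ extended by a collar. The set $p(Y)$ meets it in $C\ttimes\Lambda$, whose boundary is $\partial D'\ttimes h$. Replace $C\ttimes\Lambda$ by $D'\ttimes h$.

The result is an embedded oriented 3-manifold in $W$. It lifts to $\hW$, since each component of $h$ in each fibre is indexed by a point of $\hW$, consistently with the lift of $Y$. The difference between the new and old cycles is the image of a 3-cycle in the double cover of $D'\ttimes B^3$. That space has the homotopy type of a surface, so the class $y$ is unchanged.
\end{proof}

\subsection{From a cobordism to a concordance}\label{sec:surgery}
Let $\tG$ be the fundamental group of the frame bundle of $E$ over $\hX$. It is a central extension of $\Gamma$ by $\langle\zeta\rangle$. A \emph{$\tG$-structure} on an oriented manifold $M$ is a principal $\tG$-bundle over $\Fr TM$ whose monodromy around the fibre loop is $\zeta$. If $F_0$ is not $s$-characteristic, this is a $\Gamma$-bundle over $M$. If $F_0$ is $s$-characteristic, it is a $\Gamma$-bundle together with a twisted spin structure; for $\Gamma=1$ it is an ordinary spin structure. Write $\Omega_3^{\tG}$ for the bordism group of closed 3-manifolds with such a structure.

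A nonsingular $\Gamma$-cobordism $Y$ has a natural $\tG$-structure. Indeed $E|_Y=TY\oplus(\nu\oplus\bar\nu)$, so a frame of $TY$ and a determinant-one frame of $\nu\oplus\bar\nu$ give a frame of $E$. Pull back the universal cover of $\Fr E$ to the space of such pairs. Since $SU(2)$ is simply connected, the result descends to $\Fr TY$. In the same way, the trace of an ambient surgery on $Y$ is a bordism of $\tG$-manifolds.

\begin{proposition}\label{prop:surgery}
Let $Y$ be a nonsingular $\Gamma$-cobordism from $F_0$ to $F_1$, where $F_0$ is connected and $\pi_1F_0\to\Gamma$ is onto. Suppose that $Y$ is bordant rel boundary, as a $\tG$-manifold, to a connected 3-manifold $Y'$. Then $Y'$ embeds rel boundary as a nonsingular $\Gamma$-cobordism homologous to $Y$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:dual}, we may assume that $Y$ is connected with a geometric dual. Choose a connected bordism from $Y$ to $Y'$, with handles of index 1, 2 and 3.

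Both $\pi_1Y$ and $\pi_1Y'$ map onto $\Gamma$, since both manifolds contain $F_0$. So each 1-handle can be viewed as a boundary connected summand $S^1\times B^3$ whose core has trivial monodromy in $\Gamma$. For a suitable framing, the $\tG$-structure extends over the surgery on this core. The surgery replaces the summand by $S^2\times D^2$, and so trades the 1-handle for a 2-handle. Treat the 3-handles in the same way, starting from $Y'$. We conclude that $Y'$ is obtained by surgery on a framed link $K\subset Y$, and that the structure extends over the 2-handles.

Let $(e_1,e_2)$ be the framing of $K$. Frame $E|_K$ using the bounding frame of $K$, the pair $(e_1,e_2)$, and a determinant-one frame of $\nu\oplus\bar\nu$. Because the structure extends, each of the resulting loops is trivial in $\tG$. So $K$ bounds a union $D$ of singular disks over which this frame extends. By Lemma~\ref{lem:clean}, we may take $D$ to be embedded, with interior disjoint from $Y$, and leaving $K$ in some direction $n$.

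We have $E|_D=TD\oplus\nu_D\oplus\bar\ell$. The bounding frame extends over $TD$, and the section $\bar n$ of $\bar\ell$ extends as $\bar s/|s|$. Therefore the frame $(e_1,e_2,in)$ of $\nu_D|_K$ extends over $D$. Its first two vectors thicken $D$ to embedded 2-handles $D\times D^2$, attached to $Y$ along $K$ with the given framing. These handles lift to $\hW$, and surgery along them gives the required embedding of $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the smooth category]
A concordance lifts to a nonsingular cobordism, so it forces $\kappa(F_0,F_1)=0$. Conversely, if $\kappa(F_0,F_1)=0$, then Proposition~\ref{prop:remove} gives a nonsingular cobordism $Y$ with $\Gamma=1$.

If the surfaces are not $s$-characteristic, then $Y$ is bordant rel boundary to a cylinder, because $\Omega_3^{SO}=0$. If they are $s$-characteristic, then $Y$ is a spin bordism, so $F_0$ and $F_1$ have the same Arf invariant. They also have the same genus. Quadratic forms are classified by rank and Arf invariant, and every symplectic isomorphism of mod 2 homology is induced by a diffeomorphism. So there is a spin diffeomorphism $F_0\to F_1$. Since $\Omega_3^{\mathrm{spin}}=0$, the manifold $Y$ is spin bordant rel boundary to its mapping cylinder. In both cases Proposition~\ref{prop:surgery} gives a concordance.
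\end{proof}

Now let $H$ be as in Theorem~\ref{thm:general}. Given a nonsingular representative $Y$ of $[H]$ and an isomorphism $f$ between its two ends as $\tG$-manifolds, glue the ends to obtain a closed $\tG$-manifold $Y_f$. Define
\[\beta(H)=\{[Y_f]\}\subset\Omega_3^{\tG},\]
where $Y$ and $f$ range over all choices.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(1) Necessity is clear. If $\kappa(H)=0$, then $[H]$ has a nonsingular representative $Y$. The closed manifold $Y\cup-(\Sigma\times I)$, mapped to $\hW$ using $H$, represents zero in $H_3(\hW)=\Omega_3^{SO}(\hW)$. Since $\tG=\Gamma$, it follows that $Y$ is bordant rel boundary to $\Sigma\times I$ as a $\tG$-manifold. Proposition~\ref{prop:surgery} gives a concordance in the class $[H]$.

Singular concordances can be stacked and reversed, and their lifts match because the lifts of the ends are canonical. So the values of $\kappa$ on singular concordances from $F_0$ to itself form a subgroup, and its values on those from $F_0$ to $F_1$ form a coset. By the previous paragraph, this coset contains $0$ exactly when the surfaces are concordant.

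(2) If a concordance $Y$ represents $[H]$, then $\kappa(H)=0$, and the product structure gives an isomorphism $f$ between the ends. After composing $f$ with the central automorphism $\zeta$ if necessary, $Y_f$ bounds $F_0\times D^2$. So $0\in\beta(H)$. Conversely, if $[Y_f]=0$, then $Y$ is bordant rel boundary to a cylinder, and Proposition~\ref{prop:surgery} applies.
\end{proof}

\section{Locally flat surfaces and realization}\label{sec:real}

From now on $\Gamma=1$. In this section $\xi\in H_2(\tX)$ has an algebraic dual, and all surfaces are lifted so as to represent $\xi$. Maps from a closed connected oriented surface to $\tX$ are classified up to homotopy by $H_2(\tX)$. So any two connected such surfaces of the same genus are homotopic.

\subsection{The topological category}\label{sec:top}
We use three results from \cite{FQ}. Locally flat surfaces in a 4-manifold have normal bundles, unique up to isotopy (Section 9.3). Topological transversality holds (Section 9.5). Every connected noncompact 4-manifold is smoothable (Section 8.2).

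By transversality, removing a point from $X$ does not change the set of concordance classes. For smooth $X$ it does not change $\Q$ either: the new classes in $H_3(\tX)$ are generated by small embedded spheres, on which $\phi$ vanishes. So we assume that $X$ is noncompact, and we fix a smooth structure with which to define $\phi$ and $\kappa$.

Any two locally flat surfaces are, after a small isotopy, smooth in \emph{some} smooth structure on $X$. To see this, make them transverse and give a neighborhood of their union its smooth structure as a plumbing. The exterior is connected and noncompact, so it is smoothable. Smooth structures on 3-manifolds are unique up to isotopy, so the two pieces can be glued.

Write $F\approx F'$ if there is a compact set $K\subset\tX\times I$, on which $p$ is injective, such that $F\times0$ and $F'\times1$ lie in $K$ and are homologous in $K$. This is an equivalence relation; for transitivity, stack the two compact sets with a cylinder between them. It makes no reference to a smooth structure, and it is implied by topological concordance.

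If $p$ is injective on a compact set, then it is injective on a neighborhood of that set. So Lemma~\ref{lem:thom} and Proposition~\ref{prop:remove} show that, for surfaces that are smooth in any given structure,
\begin{equation}\label{eq:approx}
F\approx F'\iff\kappa(F,F')=0 .
\end{equation}

Every locally flat $F$ satisfies $F\approx F^s$ for some surface $F^s$ that is smooth in the fixed structure. Indeed, take a neighborhood of $F$ in $\tX$ on which $p$ is injective, and choose $F^s$ homologous to $F$ inside it. Define $\kappa(F_0,F_1)=\kappa(F_0^s,F_1^s)$. By \eqref{eq:approx} and additivity this is well defined, and it vanishes exactly when $F_0\approx F_1$.

\begin{proof}[Proof of Theorem~\ref{thm:main} in the topological category]
A concordance gives $F_0\approx F_1$. Conversely, suppose that $F_0\approx F_1$. Pass to a smooth structure in which both surfaces are smooth. By \eqref{eq:approx} their invariant vanishes in that structure, so they are concordant by the smooth case.
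\end{proof}

The formula $\Arf(F_0)+\Arf(F_1)=\omega(\kappa(F_0,F_1))$ also holds for locally flat $s$-characteristic surfaces. As in the proof of Proposition~\ref{prop:surgery}, the value of $q$ on a curve is the mod 2 Euler number, relative to the framing tangent to $F$, of a disk in the exterior of $F$ bounded by a pushoff of the curve. This is a mod 2 intersection number of two disks, so it does not depend on the smooth structure. (One may first apply Lemma~\ref{lem:dual}, which does not change the Arf invariant, to ensure that such disks exist.) Working in a structure in which $F$ and $F^s$ are both smooth, Lemma~\ref{lem:spin}(4) and \eqref{eq:approx} give $\Arf(F)=\Arf(F^s)$, and the formula follows.

\subsection{Realizing the invariant}
We first allow the genus to grow.

\begin{lemma}\label{lem:tori}
Let $F_0$ be smooth and connected, of genus $g$. For every $\alpha\in\Q$ there is a smooth connected $\pi_1$-trivial surface $F$ of genus at least $g$, with a geometric dual, such that $\kappa(F_0,F)=\alpha$.
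\end{lemma}

\begin{proof}
Represent $\alpha$ by loops in $\Fr V$ that project to disjoint embedded circles $C\subset X\setminus F_0$. Identify a tubular neighborhood of $C$ with $C\ttimes B^3$, and add
\[C\ttimes\Lambda\subset C\ttimes(B^3\times I)\subset X\times I\]
to $F_0\times I$. Lifting as in Section~\ref{sec:model}, we obtain a $\Gamma$-cobordism from $F_0$ to the union of $F_0$ with the tori $C\ttimes h$. Its double curve is $C\times\frac12$. By reflecting the summand $\R$ of $\R\oplus\sC$ if necessary, we may assume that this curve has the given orientation.

The section $s$ trivializes $\ell$ over $C\times[0,\frac12)$. So on $C\times0$, the canonical frame comes from the bounding frame, the chosen identification of the normal bundle with $\R\oplus\sC$, and the determinant-one frame of $\sC\oplus\sC$. Twisting the identification by the generator of $\pi_1SO(3)$ changes this frame by $\zeta$. We can therefore make it agree with the given frame on every component. Finally apply Lemma~\ref{lem:dual}, whose surgeries have nonsingular traces.
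\end{proof}

To lower the genus we use the disk embedding theorem, in the following form \cite[Theorem 5.1A]{FQ}, \cite[Theorem A]{PRT}. Let $M$ be a connected 4-manifold with good fundamental group. Let $D_1,\dots,D_k$ be generically immersed disks in $M$ with disjoint embedded boundaries in $\partial M$. Suppose there are spheres $G_i$ whose equivariant intersection numbers satisfy $\lambda(D_i,G_j)=\delta_{ij}$ and $\lambda(G_i,G_j)=0$, and whose reduced self-intersection numbers vanish. Then there are disjoint locally flat disks with the same framed boundaries as the $D_i$.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Injectivity follows from Theorem~\ref{thm:main} and additivity. The image lies in $\Q_g$ because spheres have Arf invariant zero.

Let $\alpha\in\Q_g$. In the topological case, choose the fixed smooth structure so that $F_0$ is smooth. (If a different one is given, apply what follows to a smooth surface $F_0^s$, made connected and of genus at least $g$; it has the same Arf invariant as $F_0$.) Let $F$ be the surface of Lemma~\ref{lem:tori}, of genus $g+k$, and let $M$ be its exterior. The geometric dual makes the meridian null-homotopic, so $\pi_1M=\pi$.

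Choose curves $a_1,b_1,\dots,a_k,b_k$ forming part of a geometric symplectic basis of $F$. In the $s$-characteristic case we also require that $q(a_i)=0$ for all $i$. This is possible when $g>0$, since a quadratic form has a symplectic basis in which $q$ vanishes on all but at most one of the $a$-curves. It is possible when $g=0$, since then $\Arf(F)=\omega(\alpha)=0$.

Frame $E$ along $a_i$ using the bounding frame, the normal direction in $F$, and a determinant-one frame of $\nu\oplus\bar\nu$. This loop is trivial in $\tG$. Argue as in Proposition~\ref{prop:surgery}, using the second part of Lemma~\ref{lem:clean}. We find an immersed disk $D_i\subset M$, bounded by a pushoff of $a_i$, whose Euler number relative to the framing tangent to $F$ is even. After adding cusps, this number is zero.

It now suffices to find disjoint embedded disks with the same framed boundaries. Surgery on $F$ along them gives a connected surface $F'$ of genus $g$. The 2-handles lift to $\tX$, so $F'\approx F$ and $\kappa(F_0,F')=\alpha$.

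(1) Push the normal circle bundle of $F$ over $b_i$ into a collar of $\partial M$. This gives a torus that meets $D_i$ once and misses the other disks. It is $\pi_1$-trivial in $M$, so a lift of it defines a class $G_i\in H_2(\widetilde M)=\pi_2M$. With suitable lifts and orientations, $\lambda(D_i,G_j)=\delta_{ij}$. The tori can be pushed to different levels of the collar, so $\lambda(G_i,G_j)=0$ for all $i$ and $j$, including $i=j$. Since $M$ is orientable, $\lambda(G_i,G_i)=0$ implies that the reduced self-intersection number of $G_i$ vanishes. The disk embedding theorem gives the required disks.

(2) Push each $\partial D_i$ slightly into $M$ along $D_i$, and perform surgery on $M$ along these circles with the framings given by the $D_i$. The curves $\partial D_i$ now bound disjoint smooth disks with the correct framings. A generic homotopy of circles in a 4-manifold is an isotopy. Shrinking the circles along the $D_i$ therefore identifies the surgered manifold with $M\#k(S^2\times S^2)$, rel boundary.

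We may form the connected sum in a ball $B$ such that $B\times I$ misses the cobordism from $F_0$ to $F$. Stabilization changes neither $\A$ nor $H_3(\tX)$. It does not change $\phi$, because each class in $H_3(\tX)$ has a representative missing the lifts of $B$. So $\Q_g$ and $\kappa(F_0,F)$ are unchanged, and $\alpha$ is realized. For a finite set of values, take the largest $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Finite groups are good. Since $\tX$ is closed and simply connected, $H_3(\tX)=0$, and so $\Q=\A$. Now count the elements of $\Q_g$.
\end{proof}

\section{Additional discussion}\label{sec:discussion}

\begin{example}
Let $X=X_0\#\C P^2$, where $X_0$ is closed and spin with fundamental group $\Z/2$, and let $F_0=\C P^1$. Then $F_0$ is $s$-characteristic and $w(t)=0$, so $\Q=\A\cong\Z/4$. There are exactly four topological concordance classes of spheres homotopic to $F_0$. The sequence \eqref{eq:Q} does not split here: two successive changes in $\fq$ by the same element $u_t$ add up to a nonzero Stong invariant.
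\end{example}

\begin{example}
Let $X=(\R P^3\times S^1)\#\C P^2$ and $F_0=\C P^1$. Now $\A\cong\Z/4\oplus\Z/2$, generated by $u_t$ and the class of the circle factor. The group $H_3(\tX)\cong\Z$ is generated by the map
\[S^3\to\R P^3\times\C,\qquad (z_1,z_2)\mapsto([z_1,z_2],z_1),\]
where $\R P^3\times\C$ is embedded in $X\times I$ away from $F_0\times I$. This map has a single double curve, of type II. Hence $\mu(\pi_3X)\ne0$, and \cite[Theorem 1.6]{KM} does not apply. We find $\im\phi=\langle u_t\rangle$, which contains $[t]=2u_t$. So $\Q\cong\Z/2$, and there are exactly two topological concordance classes.
\end{example}

The description of Stong's invariant by spin structures is also useful when there is no dual sphere. Let $S\sqcup U$ be a link of two 2-spheres in $S^4$, and choose transverse Seifert hypersurfaces for the components, each disjoint from the other component. The Arf invariant of their framed intersection is the \emph{Sato--Levine invariant} \cite{Sato}. Orr \cite{Orr} proved that it vanishes for every link of 2-spheres.

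\begin{proposition}\label{prop:SL}
Every generic singular concordance $H$ between 2-spheres $S_0,S_1\subset S^1\times B^3$ has $\Delta(H)=0$.
\end{proposition}

\begin{proof}
Write $X$ as the complement of an unknotted sphere $U\subset S^4$. By \eqref{eq:lk}, $\Delta(H)=\sum m_A\,\epsilon(A)$ modulo 2, where the sum has one term for each type I pair and $m_A\in\Z=\pi$ is its label.

Let $Y\subset W$ be any embedded oriented 3-manifold with boundary $S_1\times1-S_0\times0$. A spin structure on $E$ induces one on $Y$. Let $b(Y)$ be the Arf invariant of a closed surface in $Y$ dual to the generator of $H^1(X;\Z)$. The two spin structures on $E$ agree on a fibre of $W\to S^1$, so the choice does not matter. Since $H_3(X)=0$, Lemma~\ref{lem:thom} with $\Gamma=\pi$ shows that any two choices of $Y$ cobound an embedded 4-manifold in $W\times I$. This gives a spin bordism between the dual surfaces. So $b(Y)$ is independent of $Y$, and we compute it in two ways.

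First, obtain $Y$ from $H$ by replacing $z_1z_2=0$ with $z_1z_2=\delta$ along every double curve. The map $Y\to S^1$ lifts to $\R$ on the exterior of the singular link and on each of the new necks. The lifts fail to match by $m_A$ across the neck of a type I pair. They match at type II curves, whose labels are trivial. So the dual surface may be taken to consist of $|m_A|$ copies of the torus around each $A$. By Lemma~\ref{lem:spin}(1), $b(Y)=\Delta(H)$.

Second, let $Y$ be the union of Seifert hypersurfaces $M_i\subset X$ for the $S_i$, pushed slightly into $W$ from the two ends. The Seifert framing extends to a trivialization of $\ell$, so the spin structure on $Y$ is the one induced by that framing. A dual surface in $M_i$ is its intersection with a Seifert hypersurface for $U$ that misses $S_i$. Thus $b(Y)$ is the sum of the Sato--Levine invariants of $S_0\sqcup U$ and $S_1\sqcup U$. This is zero by Orr's theorem.
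\end{proof}

For $\pi_1$-trivial surfaces with an algebraic dual, what remains open is the exact range of $\kappa$ in the cases not covered by Theorem~\ref{thm:real}. We single out the following one.

\begin{question}
Is every element of $\Q_0$ realized by a smooth sphere in $X$ itself? In particular, is there a smooth sphere in $(S^1\times S^3)\#\C P^2$ that is homotopic to $\C P^1$ but not concordant to it?
\end{question}

\end{document}
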